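# Rigidity of binary codes near the parameters of triply-shortened 1-perfect codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krotov proved that every binary $(n=2^m-3,\,2^{n-m-1},\,4)$ code generates an equitable partition of the $n$-cube into six cells. We extend this theorem to codes that fall short of the optimal size by $\Delta\le 2^{(n-1)/2}/(n+1)^2$ words. After a unique correction, with integer weights, at no more than $4n\Delta$ vertices, the generated partition is exactly equitable. The exponent $1/2$ is best possible, and negative weights cannot be avoided. Applications include a sharp completion theorem for perfect codes and new upper bounds such as $A(17,4)\le3274$.

## 1. Known and new results

An *even code* is a set of even-weight binary words with pairwise distances at least 4. Adding a parity bit identifies distance-3 codes of length $n-1$ with even codes of length $n$. Thus $A(n,4)=A(n-1,3)$ is the largest size of an even code of length $n$.

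Throughout,
$$n\equiv1\pmod4,\qquad n\ge9,\qquad k=\frac{n-1}2,\qquad q=2^k .$$
Let $V$ be the set of the $q^2$ even-weight words of length $n$, and let $\bar1$ be the all-one word. The *deficiency* of an even code $C\subset V$ is
$$\Delta=\frac{2^{n-1}}{n+3}-|C|.$$
The code generates a partition of the cube into the six cells
$$C_0=C,\quad C_1=\{x\in V\setminus C: d(x,C+\bar1)=1\},\quad C_2=V\setminus(C_0\cup C_1),\quad C_{i+3}=C_i+\bar1 .$$

### Previous results

Best and Brouwer [1] proved that $\Delta\ge0$. Equality is attained for $n=2^m-3$, and we call codes with $\Delta=0$ *optimal*. Krotov, Östergård and Pottonen [8] showed that every distance-4 code of this length and size is a translate of an even code. The theorem we improve is the following.

**Theorem (Krotov [6]).** *If $\Delta=0$, then $(C_0,\dots,C_5)$ is an equitable partition with quotient matrix*
$$(s_{ij})=\begin{pmatrix}0&S\\S&0\end{pmatrix},\qquad S=\begin{pmatrix}1&n-1&0\\1&n-4&3\\0&n-1&1\end{pmatrix}.$$

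Later work treats multifold packings [9] and nonbinary alphabets [11]. To my knowledge, all structure theorems in this line require the relevant bound to be attained exactly. For perfect codes, Grishin and Zabokritskiy [4] prove a stability theorem for discrepancy. It controls covering multiplicities, and they leave open the question of closeness to an actual perfect code.

### New results

An *integral equitable partition* is a tuple $(\Phi_0,\dots,\Phi_5)$ of integer-valued functions on the cube such that:

- $\Phi_0,\Phi_1,\Phi_2$ vanish outside $V$ and sum to 1 on $V$;
- $\Phi_{i+3}(x)=\Phi_i(x+\bar1)$ for $i=0,1,2$;
- $\sum_{y:\,d(x,y)=1}\Phi_j(y)=\sum_i\Phi_i(x)s_{ij}$ for all $x$ and $j$.

This is an integer-valued perfect structure in the sense of [7]. If no value is negative, it is an ordinary equitable partition and $\Phi_0$ is the indicator of an optimal code.

**Theorem 1 (rigidity).** *Let $C$ be an even code with $\Delta\le q/(n+1)^2$. Then $n+3$ is a power of 2, and there is a unique integral equitable partition $\Phi$ that agrees with $(1_{C_0},\dots,1_{C_5})$ at all but at most $4n\Delta$ vertices. Moreover,*
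$$\sum_x\bigl(\Phi_0(x)-1_C(x)\bigr)^2\le n\Delta/8 .$$

Krotov's theorem is the case $\Delta=0$. The next result shows that the exponent in the range of $\Delta$ is optimal and that negative weights are necessary.

**Theorem 2 (limits).** *Let $n=2^m-3\ge13$.*

*(a) Some even code with $\Delta=q/4$ lies in two optimal codes. The uniqueness in Theorem 1 fails for it.*

*(b) Some even code with $\Delta\le(n+3)2^{(n+3)/4}$ differs from every optimal code in at least $q/\sqrt{n+1}-(n+4)2^{(n+3)/4}$ words. For $m\ge7$ this code satisfies the hypothesis of Theorem 1.*

For small deficiency, $\Phi_0$ is the indicator of a set containing $C$.

**Theorem 3 (small deficiency).** *Let $n=2^m-3\ge29$ and $\Delta\le(n-9)/2$. Then $C$ lies in a unique set $P\subset V$ with the following property:*

> $(*)$ *The number of words of $P$ at distance $2$ or $n-1$ from $x\in V$ is $1$ if $x\in P$, and $(n-1)/2$ otherwise.*

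*The set $P$ has $2^{n-m-1}$ words and is an orthogonal array of strength $(n-5)/2$. If $C$ is the extension of a self-complementary distance-3 code, then $P$ is an optimal code. For $\Delta=(n-5)/2$, such a set $P$ need not exist.*

**Theorem 4 (perfect codes).** *Let $N=2^m\ge32$, and let $D$ be a distance-3 code of length $N-1$ with $2^{N-1}/N-\Delta$ words.*

*(a) If $\Delta\le N/2-2$, then $D$ lies in a unique perfect code. This is false for $\Delta=N/2-1$.*

*(b) If $\Delta\le e^{\sqrt N/12}/N$, then $D$ differs from a perfect code in at most $N\Delta/8$ words.*

**Theorem 5 (upper bounds).** *If $n+3$ is not a power of 2, then*
$$A(n,4)<\frac{2^{n-1}}{n+3}-\frac{2^{(n-1)/2}}{(n+1)^2}.$$
*In addition, $A(n,4)$ satisfies the new bounds in this table.*

| length | 17 | 18 | 19 | 21 | 25 |
|---|---|---|---|---|---|
| previous upper bound | 3276 | 6551 | 13102 | 43688 | 599184 |
| **new upper bound** | **3274** | **6548** | **13096** | **43687** | **599154** |

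The first four previous values are those of Brouwer's table [2]; see also [10]. The value 3276 is the Best–Brouwer bound, and 6551 is due to Tseng, Lai and Yu [12]. The last is the best earlier value known to me.

**What is not proved.** In Theorem 3, without self-complementarity, I do not know whether $P$ can contain two words at distance 2. The case $\Delta=(n-7)/2$ of that theorem is also left open.

**Method.** We factor the operator behind the Best–Brouwer bound using a Hadamard matrix. One factor turns a nearly optimal code into a short vector of a lattice. A fourth-moment argument then describes all short vectors of that lattice.

## 2. The operators

We work in $\mathbb R^V$ with the standard inner product and norm $\|\cdot\|$. For integer-valued $h$ we often use $|\operatorname{supp}h|\le\|h\|_1\le\|h\|^2$.

Since $n$ is odd, the dot product modulo 2 is a nondegenerate alternating form on $V$. The characters of $V$ are therefore $\chi_u(x)=(-1)^{u\cdot x}$, $u\in V$. Write $|x|$ for the weight of $x$ and put $\beta(x)=(-1)^{|x|/2}$. Then
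$$\beta(x+z)=\beta(x)\beta(z)\chi_z(x),\qquad \sum_{x\in V}\beta(x)=\operatorname{Re}(1+i)^n=(-1)^{k/2}q. \tag{1}$$

Let $A_2$ and $B$ be the distance-2 and distance-$(n-1)$ matrices on $V$, so that $B^2=n+2A_2$. Put
$$\Gamma=A_2+B,\qquad Y=B+1,\qquad Q=Y^2-4=(n-3)+2\Gamma .$$
The operator $Q$ corresponds to the linear programming polynomial used in [8], following [1]. Define also
$$Hh(x)=\frac1q\sum_{z\in V}\beta(x+z)h(z),\qquad L=Y-2H .$$

All these operators are symmetric and commute with translations. On $\chi_u$, the operator $Y$ has eigenvalue $\eta=n+1-2|u|\equiv2\pmod4$. By (1), $H$ has eigenvalue $(-1)^{k/2}\beta(u)=(-1)^{(\eta-2)/4}$. Hence $Q$ is positive semidefinite, and
$$H^2=1,\qquad Q=(Y+2H)L,\qquad \|Lh\|^2\le2\langle h,Qh\rangle. \tag{2}$$
For the inequality, note that $L$ and $Q$ both vanish when $\eta=\pm2$, while $(|\eta|+2)^2\le2(\eta^2-4)$ when $|\eta|\ge6$.

On constants, $Q$ acts as $(n-1)(n+3)$. The operator $L$ acts on constants as $n+3$ if $n\equiv5\pmod8$, and as $n-1$ if $n\equiv1\pmod8$.

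For an even code $C$ we fix the notation
$$f=1_C,\qquad g=\frac1{n+3}-f,\qquad \mathcal E=\langle g,Qg\rangle,\qquad \psi=Lg .$$
Thus $\sum g=\Delta$. The words at distance $n-1$ from a given word are pairwise at distance 2, so $Bf\in\{0,1\}$. Let $s$ be the number of codewords at which $Bf=0$.

**Lemma 6.** *We have $\mathcal E=(n-1)\Delta-2s$. Hence $\|\psi\|^2\le2\mathcal E\le2(n-1)\Delta$, and an optimal code satisfies $Qf=n-1$.*

*Proof.* We have $\langle f,Qf\rangle=(n-3)|C|+2(|C|-s)$. Therefore
$$\mathcal E=\frac{(n-1)q^2}{n+3}-2(n-1)|C|+(n-1)|C|-2s=(n-1)\Delta-2s.$$
The rest follows from (2) and the semidefiniteness of $Q$. ∎

**Lemma 7.** *Integral equitable partitions correspond bijectively to the solutions $F\in\mathbb Z^V$ of $QF=n-1$, through*
$$(\Phi_0,\Phi_1,\Phi_2)=(F,\;BF-F,\;1-BF)\quad\text{on }V.$$

*Proof.* The defining equations say that $B\Phi_j=\sum_{i=0}^2\Phi_iS_{ij}$ on $V$ for $j=0,1,2$. The equation for $j=0$, together with $\Phi_0+\Phi_1+\Phi_2=1$, is equivalent to the displayed form. The equation for $j=2$ then reads $n-B^2F=1+2BF-3F$, which is $QF=n-1$. The equation for $j=1$ follows from the other two, because the rows of $S$ sum to $n$. ∎

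The next lemma is an instance of the Donoho–Stark uncertainty principle [3].

**Lemma 8.** *If $h\ne0$ and $Qh=0$, then $|\operatorname{supp}h|\cdot|\operatorname{supp}Yh|\ge q^2$. In particular, $|\operatorname{supp}h|\ge q/\sqrt{n+1}$.*

*Proof.* By (2), $Yh=2Hh$ and $2h=HYh$. The entries of $H$ are $\pm1/q$, so
$$\|Yh\|_\infty\le\tfrac2q|\operatorname{supp}h|\,\|h\|_\infty,\qquad 2\|h\|_\infty\le\tfrac1q|\operatorname{supp}Yh|\,\|Yh\|_\infty .$$
Multiply these inequalities. For the last claim use $|\operatorname{supp}Yh|\le(n+1)|\operatorname{supp}h|$. ∎

Let $\mathcal K$ be the span of the characters of $\mathbb F_2^n$ of weights $(n\pm1)/2$ and $(n\pm3)/2$. On $\mathbb F_2^n$ we have $\chi_u1_V=(\chi_u+\chi_{u+\bar1})/2$. Thus, for $h\in\mathbb R^V$ extended by zero,
$$Qh=0\iff h\in\mathcal K. \tag{3}$$

## 3. Short vectors of a lattice

Let $\Lambda=\mathbb Z^V+2H\mathbb Z^V$. This lattice lies in $q^{-1}\mathbb Z^V$ and is invariant under translations of $V$.

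**Lemma 9.** *Let $\phi\in\Lambda$, let $u\in V$, and let $K\subset V$ be an affine subspace of size $q/2$. Then $\sum_{x\in K}\beta(x)\chi_u(x)\phi(x)$ is an integer.*

*Proof.* It suffices to take $\phi=2H1_{\{z\}}$. By (1), $\beta\phi=\pm\frac2q\chi_z$. The sum of a character over $K$ is $0$ or $\pm q/2$. ∎

**Lemma 10.** *If $0\ne\phi\in\Lambda$, $\|\phi\|_\infty\le\frac12$ and $\|H\phi\|_\infty\le1$, then $\|\phi\|^2\ge q/3$.*

*Proof.* Choose $K$ and $u$ in Lemma 9 uniformly and independently, and let $X$ be the resulting integer. Let $p_j$ be the probability that $K$ contains $j$ given distinct points, for $j\le3$. Then
$$p_1=\frac1{2q},\qquad p_2=p_1\frac{q/2-1}{q^2-1}\le p_1^2,\qquad p_3=p_2\frac{q/2-2}{q^2-2}\le p_1^3 .$$

Put $\theta=\beta\phi$, $\rho=\|\phi\|^2$ and $\mu=\sum\phi^4\le\rho/4$. By (1), $\langle\theta,\chi_u\rangle=q\beta(u)H\phi(u)$. Hence
$$T:=\sum_{x_1+x_2+x_3+x_4=0}\theta(x_1)\theta(x_2)\theta(x_3)\theta(x_4)=q^2\sum_u(H\phi(u))^4,$$
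and so $0\le T\le q^2\rho$.

Averaging over $u$ gives $\mathbb EX^2=p_1\rho$. In $\mathbb EX^4$, only quadruples with sum zero survive. Such a quadruple consists of one point repeated four times, or two points repeated twice, or the four points of an affine plane. A given plane lies in $K$ with probability $p_3$. Therefore
$$\mathbb EX^4=p_3T+(p_1-p_3)\mu+3(p_2-p_3)(\rho^2-\mu)\le p_1\rho\Bigl(\frac14+\frac14+\frac{3\rho}{2q}\Bigr).$$
Since $X$ is an integer, $\mathbb EX^2\le\mathbb EX^4$. This gives $\rho\ge q/3$. ∎

**Lemma 11.** *Every $\phi\in\Lambda$ with $\|\phi\|^2<q/3$ can be written as $\phi=a-2Hb$ with $a,b\in\mathbb Z^V$, in such a way that $\tau=\|a\|^2+4\|b\|^2$ satisfies*
$$\tau<q,\qquad \tau-\frac{\tau^2}{4q}\le\|\phi\|^2. \tag{4}$$

*Proof.* The second inequality holds for every integer representation, because
$$\|\phi\|^2=\tau-4\langle a,Hb\rangle\ge\tau-\tfrac4q\|a\|^2\|b\|^2\ge\tau-\frac{\tau^2}{4q}.$$

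For the first inequality we use induction on the integer $q^2\|\phi\|^2$. The case $\phi=0$ is trivial. Otherwise, Lemma 10 gives a point $x$ with $|\phi(x)|>\frac12$ or $|H\phi(x)|>1$. Subtracting $\pm1_{\{x\}}$ or $\pm2H1_{\{x\}}$, respectively, strictly decreases the norm.

Apply the induction hypothesis and add this vector back. We obtain a representation of $\phi$ with $\sqrt\tau<\sqrt q+2$, hence $\tau<3q$. On $[q,3q]$ we have $\tau-\tau^2/(4q)\ge3q/4>\|\phi\|^2$. So $\tau<q$. ∎

## 4. Lengths $n\equiv1\pmod 8$

For these lengths the deficiency is always large. Haas [5] bounded codes by counting their words in subcubes. Here we use signed counts over affine subspaces.

**Proposition 12.** *Let $n\equiv1\pmod8$, $p=(n+3)/4$ and $\xi=(n-1)\Delta/q$. For $k/2\le j\le k-1$, let $\delta_j$ be the distance from $2^j/p$ to the nearest integer. Then*
$$\delta_j^2\le\xi+4^{j-k}\xi^2. \tag{5}$$
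*Consequently $\Delta>q/(10(n-1))\ge q/(n+1)^2$.*

*Proof.* Here $\psi=1-\frac1p-Yf+2Hf$, so $\psi+\frac1p\in\Lambda$. Put $\hat\psi(u)=\langle\psi,\chi_u\rangle/q$. Then $\hat\psi(0)=\xi$, and $\sum_u\hat\psi(u)^2\le2q\xi$ by Lemma 6.

Let $r=2j+1-k$. Using a symplectic basis, choose a linear subspace $K$ of dimension $k-1$ whose radical $R=K\cap K^\perp$ has dimension $r$. By (1), $\beta$ restricts to a character of $R$. Choose $v$ with $\beta=\chi_v$ on $R$. Then (1) gives
$$\Bigl(\sum_{z\in K}\beta(z)\chi_{v+u}(z)\Bigr)^2=\sum_{t\in K}\beta(t)\chi_{v+u}(t)\sum_{z\in K}\chi_t(z)=|K|\sum_{t\in R}\chi_u(t).$$
This equals $4^j$ if $u\in R^\perp$, and $0$ otherwise.

By Lemma 9 and the case $u=0$, every value of the function
$$x\mapsto\sum_{z\in K}\beta(z)\chi_v(z)\psi(x+z)$$
lies in $\pm2^j/p+\mathbb Z$. Parseval's identity therefore gives
$$q^2\delta_j^2\le4^j\sum_{u\in R^\perp}\hat\psi(u)^2 .$$

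Average this inequality over the images of $K$ under the symplectic group. That group is transitive on nonzero vectors, so a fixed $u\ne0$ lies in $R^\perp$ with probability at most $2^{-r}$. Thus $q^2\delta_j^2\le4^j(\xi^2+2^{1-r}q\xi)$, which is (5).

The number $p=k/2+1$ is odd and at least 3, so $\delta_{k/2}\ge1/p$. If all the $\delta_j$ were below $1/3$, each would be twice the preceding one. That would give $\delta_{k-1}\ge2^{k/2-1}/p\ge2/3$, which is impossible. Hence $1/9\le\xi+\xi^2/4$, and $\xi>1/10$. ∎

## 5. Proofs of Theorems 1 and 5

If $n\equiv5\pmod8$, then $\psi=1-Yf+2Hf\in\Lambda$.

**Lemma 13.** *Suppose that $\psi=a-2Hb$ with $a,b\in\mathbb Z^V$ and $\|a\|^2+(n+1)\|b\|^2<q/2$. Then $a=Yb$, $Qb=Qg$ and $\sum b=\Delta$.*

*Proof.* Put $c=a-Yb$, so that $\psi=Lb+c$. Applying $Y+2H$ gives
$$Qg=Qb+Yc+2Hc .$$
The function $Qg=n-1-Qf$ is integer-valued, so $2Hc$ is integer-valued too. But $\|c\|_1<q/2$, so $\|2Hc\|_\infty<1$. Hence $c=0$ and $Qb=Qg$. Summing over $V$ gives $\sum b=\sum g=\Delta$. ∎

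**Proof of Theorem 1.** By Proposition 12, $n\equiv5\pmod8$. By Lemma 6,
$$\|\psi\|^2\le\frac{2(n-1)q}{(n+1)^2}<\frac q3 .$$
Write $\psi=a-2Hb$ as in Lemma 11. The function $\tau-\tau^2/(4q)$ increases on $[0,q]$. At $\tau=2q/(n+1)$ it equals $(2n+1)q/(n+1)^2$, which exceeds $\|\psi\|^2$. Thus $\tau<2q/(n+1)$, and
$$\|a\|^2+(n+1)\|b\|^2\le\frac{n+1}4\,\tau<\frac q2 .$$

Lemma 13 now shows that $\Delta$ is an integer, so $n+3$ is a power of 2. It also shows that
$$F=f+b\quad\text{satisfies}\quad QF=n-1 .$$
Let $\Phi$ be the integral equitable partition given by Lemma 7.

*Size of the correction.* From $Qb=Qg$ we get $\mathcal E=\langle b,Qb\rangle=\|a\|^2-4\|b\|^2$, so $\tau=\mathcal E+8\|b\|^2$. By (4) and the bound on $\tau$,
$$\tau\Bigl(1-\frac1{2(n+1)}\Bigr)\le2\mathcal E .$$
Hence $8\|b\|^2\le\frac{2n+3}{2n+1}\mathcal E$. Since $\mathcal E\le(n-1)\Delta$, we obtain
$$\|b\|^2\le\frac{n\Delta}8,\qquad \|a\|^2\le\frac{(3n-2)\Delta}2. \tag{6}$$

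On $V$, the triple $(1_{C_0},1_{C_1},1_{C_2})$ equals $(f,Bf-f,1-Bf)$ except at the $s$ codewords where $Bf=0$. The latter triple equals $(\Phi_0,\Phi_1,\Phi_2)$ wherever $a=b=0$. So the number of exceptional vertices in $V$ is at most
$$s+\|a\|^2+\|b\|^2=s+\mathcal E+5\|b\|^2\le2n\Delta .$$
There are equally many exceptional odd vertices.

*Uniqueness.* Let $F\ne F'$ be integer solutions, and put $h=F-F'$. Their partitions differ wherever $h\ne0$ or $Yh\ne0$. By Lemma 8, they differ at $q$ or more even vertices, and hence at $2q$ or more vertices in all. Since $8n\Delta<2q$, uniqueness follows. ∎

**Proof of Theorem 5.** The general bound is immediate from Theorem 1. For each numerical bound it suffices to exclude an even code with exactly one more word.

*Length 17.* If $|C|=3275$, then $\Delta=9/5$ and $\xi=9/80$. For $j=5$, inequality (5) reads $4/25\le\xi+\xi^2/64$, which is false. The bounds for lengths 18 and 19 follow, since adding a coordinate at most doubles the maximum size.

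*Length 25.* If $|C|=599155$, then $\Delta=219/7$ and $\xi=657/3584$. For $j=8$, inequality (5) reads $9/49\le\xi+\xi^2/256$. The left side exceeds $0.1836$, while the right side is below $0.1835$.

*Length 21.* If $|C|=43688$, then $\Delta=8/3$, $q=1024$ and $\|\psi\|^2\le320/3$. Lemma 11 gives $\psi=a-2Hb$ with $\tau\le109$. On constants, $L$ acts as $24$ and $H$ as $-1$. Therefore
$$64=\sum\psi=\sum a+2\sum b\le\tau-2\|b\|^2 ,$$
so $\|b\|^2\le22$. It follows that
$$\|a\|^2+22\|b\|^2=\tau+18\|b\|^2\le505<q/2 .$$
By Lemma 13, $\Delta$ is an integer, a contradiction. ∎

## 6. Proof of Theorem 2

Let $N=n+3=2^m$, and let $A$ be the adjacency operator of the $N$-cube. A set $P$ of even words of length $N$ is an extended perfect code exactly when $A1_P=1$ on the odd words.

Fixing the last three coordinates gives eight *sections* of a code or function. Since $\Delta\ge0$, counting shows that every section of an extended perfect code is a translate of an optimal code.

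We use Vasil'ev's switching [13]. Index the coordinates by $\mathbb F_2^m$, and let $P$ be the extended Hamming code. For $v\ne0$, let $K_v$ be the set of words whose support is a union of pairs $\{t,t+v\}$. Define $T_v(x)=(-1)^{|x|/2}$ on $K_v$, and $T_v=0$ elsewhere.

An odd word has either no neighbours in $K_v$, or two neighbours there with opposite signs. So $AT_v=0$. Also, $T_v=1$ exactly on $K_v\cap P$. Hence $1_P-T_v$ is the indicator of an extended perfect code $P_v$.

**(a)** Choose $v$ so that the last three coordinates lie in different pairs. The $000$-sections of $P$ and $P_v$ differ in $2^{N/2-3}=q/2$ words, so their intersection $C$ has $\Delta=q/4$. Deleting one word changes the generated partition at no more than $2(n+1)$ vertices. Thus both equitable partitions agree with the partition of $C$ outside at most $4n\Delta$ vertices.

**(b)** Take distinct nonzero $v,w$ and put $G=1_P-T_v-T_w$, so that $AG=1$. The set $Z=K_v\cap K_w$ consists of the $2^{N/4}$ unions of cosets of $\langle v,w\rangle$, and $Z\subset P$. We have $G=-1$ on $Z$, and $G\in\{0,1\}$ elsewhere.

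Since $A^2G=N$, each point of $Z$ has exactly $N$ points of $\{G=1\}$ at distance 2. Delete all these points from $\{G=1\}$. What remains is an even code. Indeed, if two points of $\{G=1\}$ have a common neighbour, that neighbour is adjacent to a point of $Z$, so both points were deleted.

Let $C$ be the $000$-section of this code, and let $F$ be the $000$-section of $G$. Since $G=1_{P_v}+1_{P_w}-1_P$, Lemma 6 gives $QF=n-1$. Hence
$$\Delta=\sum(F-1_C)\le N2^{N/4},\qquad|\operatorname{supp}(F-1_C)|\le(N+1)2^{N/4}.$$
As $F(0)=-1$, Lemma 8 shows that $F$ differs from the indicator of every optimal code in at least $q/\sqrt{n+1}$ places. The claimed distance follows. Finally, $N2^{N/4}\le q/(n+1)^2$ for $N\ge128$. ∎

## 7. Proof of Theorem 3

For $n\ge29$ we have $(n-9)/2\le q/(n+1)^2$. So we may take $b$, $a=Yb$ and $F=f+b$ from the proof of Theorem 1. The main task is to show that $b\ge0$.

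Put
$$e=Qb=n-1-(n-3)f-2A_2f-2Bf .$$
We have $A_2f=0$ on $C$, and $A_2f\le(n-1)/2$ everywhere. Hence $e\ge-2$.

**Step 1: one negative value forces another.** Suppose that $b(y)\le-1$. Then
$$b(y)+\Gamma b(y)=\frac{e(y)-(n-5)b(y)}2\ge\frac{n-7}2>\Delta=\sum b .$$
So $b(y')\le-1$ for some $y'$ with $d(y,y')\notin\{0,2,n-1\}$.

**Step 2: an inequality at each negative value.** Put $\omega_j=(-1)^j/\binom kj$, and let $\omega(z)=\omega_{|z|/2}$. Since $k$ is even, $\omega_j=\omega_{k-j}$. For $|z|=2j>0$ this gives
$$Y\omega(z)=2j\,\omega_{j-1}+2(k+1-j)\,\omega_j=0,$$
while $Y\omega(0)=n+1$. Therefore
$$(n+1)b(y)=\sum_z\omega(z)a(y+z).$$
The terms with $|z|\in\{0,n-1\}$ sum to $Ya(y)=e(y)+4b(y)$. Let $W(z)=0$ for those $z$, and $W(z)=-k\omega(z)$ otherwise. Then
$$\sum_xW(x+y)a(x)=k\bigl(e(y)-(n-3)b(y)\bigr)\ge k(n-5). \tag{7}$$
The same inequality holds for $y'$. Note that $W=1$ at weights $2$ and $n-3$, and $|W|\le4/(n-3)$ at all other weights.

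**Step 3: the two inequalities are incompatible.** We count the words $x$ with $W(x+y)=W(x+y')=1$. After complementing the words of weight $n-3$, they correspond to ordered pairs of words of weight 2 or 3 whose sum is $y+y'$ or its complement.

Put $d=\min(d(y,y'),\,n-d(y,y'))\ge3$. The number of pairs is $6(n-3)$ for $d=3,4$, is $20$ for $d=5,6$, and is $0$ otherwise.

At these words use $2a\le a^2+1$. At all other words, $|W(x+y)+W(x+y')|\le\frac{n+1}{n-3}$ and $|a|\le a^2$. Adding the two inequalities (7) and using (6), we get
$$(n-1)(n-5)\le\frac{n+1}{n-3}\cdot\frac{(3n-2)(n-9)}4+6(n-3).$$
Since $(n+1)(n-9)\le(n-3)(n-5)$, this implies $(n-5)(n-2)\le24(n-3)$. That is false for $n\ge29$. Hence $b\ge0$.

**Step 4: conclusion.** Now $F\ge f\ge0$ and $(n-3)F+2\Gamma F=n-1$. Thus $F=1_P$ for a set $P\supset C$, and the equation is exactly property $(*)$.

Summing the equation gives $|P|=2^{n-m-1}$. By (3), the Fourier coefficients of $1_P$ vanish at weights $1,\dots,(n-5)/2$, which is the orthogonal array property. Two sets that contain $C$ and satisfy $(*)$ differ in at most $2\Delta$ words, so they coincide by Lemma 8.

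In the self-complementary case, $C+t=C$ for $t=(1,\dots,1,0)$. By uniqueness, $P+t=P$. For $x\in P$, the single word counted in $(*)$ is then $x+t$. So $P$ has no pair at distance 2, and it is an optimal code.

**Sharpness.** Take an optimal code $P_0$ and a word $y$ in its cell $C_1$. Exactly $(n-3)/2$ codewords are at distance 2 from $y$. Replacing them by $y$ gives an even code with $\Delta=(n-5)/2$. A superset with property $(*)$ would differ from $P_0$ in at least one and fewer than $n$ words, contrary to Lemma 8. ∎

## 8. Proof of Theorem 4

Let $C$ be the extension of $D$ to an even code of length $N$. Put $n=N-3$, and let $A$ be as in Section 6. In both parts of the theorem,
$$\Delta\le5q/N^{5/2}\le q/(n+1)^2 .$$
The tightest case of the first inequality is $N=32$, where $5q/N^{5/2}=10\sqrt2>14$.

### An integer solution

The deficiencies of the eight sections of $C$ are nonnegative and sum to $\Delta$. Apply Theorem 1 to each section, after translating it into $V$ if necessary. We obtain an integer function $b$ on the even words of length $N$, with $\|b\|^2\le n\Delta/8$. Put $G=1_C+b$. By (3), all sections of $G-\frac1N1_{\rm even}$ lie in $\mathcal K$.

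The space $\mathcal K$ is invariant under translations. Hence all sections of
$$AG-1_{\rm odd}=A\bigl(G-\tfrac1N1_{\rm even}\bigr)$$
lie in $\mathcal K$ as well, and each is supported on one parity class.

Exactly $N\Delta$ odd words have no neighbour in $C$. So the support of $AG-1_{\rm odd}$ has size at most
$$N\Delta+N\|b\|^2\le N(N+5)\Delta/8<q/\sqrt{n+1}.$$
By (3) and Lemma 8, every section vanishes. Thus $AG=1$ on the odd words.

### Part (a)

The function $Ab=1_{\rm odd}-A1_C$ is nonnegative and has sum $N\Delta$. Suppose that $b$ takes a negative value. After a translation, we may assume $b(0)\le-1$.

Define a function $W$ on the odd words, with value $W_j$ at weight $j$, by
$$W_1=-\frac{N-2}2,\qquad W_{j+2}=-\frac{j+1}{N-j-1}W_j\quad(j\le N/2-3),\qquad W_j=0\quad(j>N/2).$$
Then $W_3=1$ and $|W_j|$ is nonincreasing, so $W\le1$. The function $AW$ equals $NW_1$ at $0$, equals $\frac N2W_{N/2-1}$ at weight $N/2$, and vanishes elsewhere.

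We have $N\Delta\ge\langle W,Ab\rangle=\langle AW,b\rangle$ and $\|b\|_1\le N^2/16$. Therefore
$$\Delta\ge\frac N2-1-\frac12|W_9|\,\|b\|_1\ge\frac N2-1-\frac{6N^2}{(N-4)(N-6)(N-8)}>\frac N2-2,$$
a contradiction. So $G\ge1_C$, and $AG=1$ shows that $G$ is the indicator of an extended perfect code.

By Lemma 8 applied to a section, distinct extended perfect codes differ in at least $q/\sqrt{n+1}>N$ words. This proves uniqueness.

For sharpness, take an extended perfect code $P$ and an even word $y\notin P$. Replace the $N/2$ codewords at distance 2 from $y$ by $y$. The new code has $\Delta=N/2-1$. An extended perfect code containing it would be distinct from $P$ but differ from it in at most $N$ words, which is impossible.

### Part (b)

Put $\varphi=G(G-1)\ge0$ and $\sigma=\sum\varphi$. Then $\sigma\le2\|b\|^2\le N\Delta/4$. It suffices to prove that $\sigma=0$. Suppose not. Translate so that $\varphi(0)>0$, and put $\ell=\ln(2\sigma)>1$.

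**An estimate for sparse functions.** If $|\operatorname{supp}h|\le\sigma$, then
$$\|Ah\|^2\le2N\ell\,\|h\|^2. \tag{8}$$
To see this, let $\|h\|=1$, $\lambda=\|Ah\|$ and $t=\lambda/N$. The entries of $\cosh(tA)$ lie in $[0,\cosh^Nt]$, and the function $x\mapsto\cosh(t\sqrt x)$ is convex. By Jensen's inequality,
$$\tfrac12e^{t\lambda}\le\cosh(t\lambda)\le\langle h,\cosh(tA)h\rangle\le\|h\|_1^2\cosh^Nt\le\sigma e^{Nt^2/2}.$$
Taking logarithms gives (8).

**An identity between levels.** For even $r$, let $\varphi_r$ be the sum of $\varphi$ over the words of weight $r$, and let $\sigma_r=\varphi_0+\varphi_2+\dots+\varphi_r$.

For an odd word $z$, let $\alpha(z)$ be the sum of $G$ over the neighbours of $z$ of smaller weight. The sum over its other neighbours is $1-\alpha(z)$. Put
$$\gamma_j=\sum_{|z|=j}\alpha(z)(\alpha(z)-1),\qquad\gamma_{-1}=0 .$$
Each summand is unchanged when $\alpha$ is replaced by $1-\alpha$.

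Let $\pi_r$ be the sum of $G(x)G(x')$ over ordered pairs of weight-$r$ words at distance 2. Each such pair has one common neighbour of weight $r+1$ and one of weight $r-1$. Expanding the squares gives
$$\gamma_{r+1}=(N-r)\varphi_r+\pi_r,\qquad\gamma_{r-1}=r\varphi_r+\pi_r .$$
So $\gamma_{r+1}-\gamma_{r-1}=(N-2r)\varphi_r$. Summing, we get $\gamma_{r+1}\ge\frac N2\sigma_r$ for $r\le N/4$.

**Growth.** Let $h$ be the restriction of $\max(-G,0)$ to weights $r$ and $r+2$. Then $h^2\le\varphi$. At weight $r+1$ we have $-Ah\le\alpha\le1+Ah$, so $\alpha(\alpha-1)\le2(Ah)^2$. For even $r$ with $2\le r\le N/4$, inequality (8) now gives
$$\tfrac N2\sigma_r\le\gamma_{r+1}\le2\|Ah\|^2\le4N\ell\,(\sigma_{r+2}-\sigma_{r-2}).$$
Hence $\sigma_{r+2}\ge\bigl(1+\frac1{8\ell}\bigr)\sigma_{r-2}$. Using this for $r=2,6,\dots,N/4-2$, we obtain
$$\ell\ge\frac N{16}\ln\Bigl(1+\frac1{8\ell}\Bigr)\ge\frac N{144\,\ell}.$$
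Thus $e^{\sqrt N/12}\le2\sigma\le N\Delta/2$, contrary to the hypothesis.

So $G$ is the indicator of an extended perfect code. It differs from $C$ in at most $\|b\|^2\le N\Delta/8$ words. ∎
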